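\documentclass[amssymb,aps,nofootinbib]{revtex4}
\usepackage{amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\braket}[1]{{\langle #1 \rangle}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title{Kasteleyn cokernels of Aztec diamonds with weights, missing teeth, and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Kuperberg's computation of the Kasteleyn cokernel of an Aztec diamond
in the four directions that he proposed. We find the cokernels for half-turn
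and quarter-turn symmetric domino tilings of every order, including the orders
that have no quarter-turn symmetric tilings. We also show that the matrix for
the $q$-enumeration of any Aztec rectangle has a Smith normal form over
$\Z[t,q,q^{-1}]$, and we find its entries.

Kuperberg conjectured that Tokuyama's identity comes from an equivalence of
matrices. We prove this with the two factors combined as a matrix product, and
we show that it fails with a direct sum. For an arbitrary set of teeth missing
from one side, we determine the odd part of the cokernel and bound its 2-part.
The $p$-part depends only on the $p$-adic distances between the remaining teeth
when $p$ is odd, but not when $p=2$.
\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

The perfect matchings of a planar graph are counted by the Pfaffian of a
Kasteleyn matrix or, in the bipartite case, by the determinant of a
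Kasteleyn-Percus matrix. Kuperberg \cite{Kuperberg} refined this count by
studying the cokernel, or Smith normal form, of the matrix. For domino tilings
of the Aztec diamond of order $n$ he proved that
\begin{equation}\label{e:kup}
\coker M \cong \Z/2\oplus\Z/4\oplus\dots\oplus\Z/2^n.
\end{equation}
He proposed extending this result to symmetric tilings, to $q$-enumerations, to
diamonds with missing teeth, and to \emph{impossible enumerations}, meaning
those with no tilings to count. In particular he conjectured that Tokuyama's
identity \cite{Tokuyama} extends to an equivalence of matrices. The relevant
determinants and Pfaffians have long been known \cite{MRR,EKLP,Yang,Ciucu}.
Smith normal forms have since been found for specialized Jacobi-Trudi and
Giambelli matrices \cite{Stanley,GXY} and for moment matrices \cite{MS}, but we
know of no earlier work on these extensions of \eqref{e:kup}.

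In Section~\ref{s:weights} we factor the matrix of a weighted Aztec rectangle
with missing teeth as the matrix of an Aztec diamond times that of a lozenge
region. This is the matrix form of Tokuyama's identity. It yields the Smith
normal form for the $q$-enumeration of every Aztec rectangle, with entries
$$(1+tq)(1+tq^3)\cdots(1+tq^{2k-1}).$$
Equation~\eqref{e:kup} is the case of a diamond with $t=q=1$. The factorization
also shows that the invariant factors stay \emph{round} (products of small
primes) whichever teeth are removed from one side.

Section~\ref{s:sym} contains our main result, Theorem~\ref{th:sym}. It gives
closed forms for the cokernels of half-turn and quarter-turn symmetric tilings.
Unlike \eqref{e:kup}, these groups have odd torsion, and most of the work is to
see how it is distributed among the cyclic factors. The exchange argument
needed for this is in Section~\ref{s:exchange}.

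Aztec diamond tilings have five symmetry classes, and Theorem~\ref{th:sym}
together with \eqref{e:kup} covers the three with known product formulas. We do
not treat the two classes involving reflections, whose enumerations do not
appear to be round \cite{Ciucu,Lee}. Nor do we find a closed form for the
2-part of the cokernel when arbitrary teeth are missing.
Theorem~\ref{th:teeth} bounds it, and rules out a formula of the kind that
holds at odd primes.

\section{Preliminaries}
\label{s:prelim}

\subsection{Graph conventions}

A \emph{Kasteleyn-Percus matrix} of a bipartite plane graph is its signed,
weighted adjacency matrix, with black rows and white columns, where the signs
around each finite face with $2k$ sides multiply to $(-1)^{k+1}$. Two signings
with the same products around faces differ by sign changes at vertices, so
they give equivalent matrices. A \emph{Kasteleyn matrix} of a plane graph is
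the alternating adjacency matrix of an orientation in which each finite face
has an odd number of clockwise edges.

The \emph{Aztec rectangle} $Z(m,n)$ has black and white vertices
\begin{align*}
b(i,j) &= (2j,2i-1), & &1\le i\le m,\quad 0\le j\le n,\\
w(i,j) &= (2j-1,2i), & &0\le i\le m,\quad 1\le j\le n.
\end{align*}
We join $w(i,j)$ to those of $b(i+1,j)$, $b(i+1,j-1)$, $b(i,j)$, $b(i,j-1)$
that exist, by edges with the respective signed weights
$$1,\qquad y_{i+1},\qquad -1,\qquad x_i.$$
Matchings of $Z(n,n)$ are domino tilings of the Aztec diamond of order $n$. We
call $w(0,l+1)$ \emph{tooth} $l$. For $S\subseteq\{0,\dots,n-1\}$, let
$M(m,n,S)$ be the signed adjacency matrix after the teeth outside $S$ are
deleted. We omit $S$ if all teeth are present. Each finite face is a square
with one negative edge, so this is a Kasteleyn-Percus matrix. It is square when
$|S|=m$. The \emph{unweighted} case is $x_i=y_i=1$.

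\subsection{Matrix algebra}

As in \cite{Kuperberg}, two matrices are \emph{stably equivalent}, written
$M\sim M'$, if they are related by invertible row and column operations and by
adding or removing identity summands. For example, a matrix is stably
equivalent to the Schur complement of any invertible block.

Over a principal ideal domain, let $\delta_k(M)$ be the greatest common divisor
of the $k\times k$ minors of $M$. The \emph{invariant factors} of $M$, which are
the nonzero entries of its Smith normal form, are
$\theta_k=\delta_{k+1}/\delta_k$ for $0\le k<\operatorname{rank}M$. We write
$\Z_p$ for the $p$-adic integers, $\ord_p$ for their valuation, and $a_+$ for
$\max(a,0)$. The product of the differences of a finite set $U$, taken up to
sign, is $\Delta(U)$, and $\Delta_r=\Delta(\{0,\dots,r-1\})$.

The next lemma is the familiar relation between minors and Pl\"ucker
coordinates.

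\begin{lemma}\label{l:minors}
Let $\phi_0,\dots,\phi_{r-1}$ be functions from a set $X$ to a commutative
ring. For an $r$-element set $U\subseteq X$, let
$[U]=\pm\det(\phi_i(\xi))_{\xi\in U}$, and suppose that some $[U_0]$ is a unit.
If $S\subseteq X$ is finite and $k\le\min(r,|S|)$, then the $k\times k$ minors
of $(\phi_i(\xi))_{\xi\in S}$ generate the same ideal as the determinants $[U]$
with $|U\cap S|\ge k$.
\end{lemma}

\begin{proof}
Each such $[U]$ lies in the ideal of minors by Laplace expansion. Conversely,
after row operations the columns indexed by $U_0$ form an identity matrix. A
$k\times k$ minor is then, up to sign, the determinant formed by its $k$
columns and $r-k$ columns from $U_0$.
\end{proof}

For example, if $\phi_i(\xi)=\binom{\xi}{i}$ on $\Z$ or $\Z_p$, then
$[U]=\Delta(U)/\Delta_r$.

\subsection{Delannoy numbers}

One of Kuperberg's proofs of \eqref{e:kup} uses the Delannoy numbers, which
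satisfy
\begin{equation}\label{e:del}
D(k,a)=\sum_j\binom kj 2^j\binom aj,\qquad
\sum_k D(k,a)z^k=\frac{(1+z)^a}{(1-z)^{a+1}}.
\end{equation}
We regard $D(k,a)$ as a polynomial in $a$, with leading term $2^ka^k/k!$. By
the first formula, these polynomials are a basis of the $\Z$-span $\Lambda$ of
the polynomials $2^j\binom aj$. The group $\Lambda$ is invariant under
$a\mapsto a+1$. By the second formula,
\begin{equation}\label{e:parity}
D(k,-1-a)=(-1)^kD(k,a).
\end{equation}

\section{Weights and missing teeth}
\label{s:weights}

\subsection{Elimination}

Let $\Res$ denote the coefficient of $z^{-1}$ in the expansion of a rational
function at $z=\infty$, and let
$$\Phi_k=\prod_{a=1}^k\frac{z+y_a}{z-x_a},\qquad
\Psi_k=\prod_{a=1}^k\frac1{z-x_a}.$$

\begin{proposition}\label{p:elim}
Over $\Z[\vx,\vy]$, the matrix $M(m,n,S)$ is stably equivalent to
$$V=(\Res z^l\Phi_k)_{1\le k\le m,\ l\in S}.$$
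\end{proposition}

\begin{proof}
Let $f$ be a row vector with entry $f(i,j)$ at $b(i,j)$. The entry of $fM$ at
$w(i,j)$ is
\begin{equation}\label{e:rec}
f(i+1,j)+y_{i+1}f(i+1,j-1)-f(i,j)+x_if(i,j-1),
\end{equation}
where terms at nonexistent vertices are omitted. The block with rows $b(i,j)$
and columns $w(i,j)$, for $i,j\ge1$, is therefore triangular with diagonal
entries $-1$. Call $f$ a \emph{solution} if \eqref{e:rec} vanishes for all
$i\ge1$. A solution is freely determined by the values $f(i,0)$. Up to row
operations, the Schur complement of the block consists of the remaining entries
of $fM$, with $f$ running over a basis of solutions.

For $1\le k\le m$, put
$$f_k(i,j)=\Res\frac{z^j\prod_{a=i+1}^k(z+y_a)}{\prod_{a=i}^k(z-x_a)}
\qquad(i\le k),$$
and $f_k(i,j)=0$ for $i>k$. If $1\le i<k$, the first two terms of \eqref{e:rec}
cancel the last two. If $i=k$, then \eqref{e:rec} vanishes because
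$f_k(k,j)=x_k^j$. So $f_k$ is a solution. Since $f_k(i,0)=1$ for $i\le k$, these
solutions are a basis. The entry of $f_kM$ at tooth $l$ is
$f_k(1,l+1)+y_1f_k(1,l)=\Res z^l\Phi_k$.
\end{proof}

\subsection{Tokuyama's identity}

Dividing the numerator of $\Phi_k$ by $z-x_k,\dots,z-x_1$ in turn gives an
expansion
\begin{equation}\label{e:newton}
\Phi_k=1+\sum_{i=1}^kT_{k,i}\Psi_i,\qquad T_{k,k}=\prod_{a\le k}(x_k+y_a),
\end{equation}
in which $T_{k,i}\in\Z[\vx,\vy]$ is homogeneous of degree $i$. This defines a
lower triangular $m\times m$ matrix $T$. We also define
$$J_{i,l}=\Res z^l\Psi_i=h_{l-i+1}(x_1,\dots,x_i),\qquad 1\le i\le m,\quad l\in S,$$
where $h_j$ is the complete symmetric function. When $|S|=m$, we write
$S=\{\lambda_a+m-a\}$ for a partition $\lambda$. The Schur function
$s_\lambda(\vx)$ enumerates the lozenge tilings of a notched parallelogram,
which we call the \emph{lozenge region} of $\lambda$. Kuperberg
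\cite{Kuperberg} proved that its Kasteleyn-Percus matrix is stably equivalent
over $\Z[\vx]$ to the Jacobi-Trudi matrix $(h_{\lambda_a-a+b}(\vx))$.

\begin{theorem}\label{th:tok}
Over $\Z[\vx,\vy]$, we have $M(m,m)\sim T$ and
$$M(m,n,S)\sim TJ$$
for every $S$. If $|S|=m$, then $J$ is stably equivalent to a Kasteleyn-Percus
matrix of the lozenge region of $\lambda$, and there is an exact sequence
$$0\to\coker J\to\coker M(m,n,S)\to\coker T\to0.$$
The middle term is isomorphic to the direct sum of the outer terms if and only
if $\lambda$ is empty. In the unweighted case over $\Z$, it is isomorphic to
their direct sum if and only if $s_\lambda(1,\dots,1)$ is odd.
\end{theorem}

Taking determinants, the total weight of the matchings is
$s_\lambda(\vx)\prod_{a\le k}(x_k+y_a)$. In a matching, the white vertices
that are matched upward form a strict Gelfand pattern with first row $S$. If we
set $y_i=tx_i$ and group the matchings by pattern, we get Tokuyama's identity,
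multiplied by $\prod_i(1+t)x_i$ and with the variables reversed. The
determinant formula with two sets of variables is known. Hamel and King
\cite{HK}, following the lattice path approach of Okada \cite{Okada}, prove it
by extracting linear factors from the rows of a matrix much like $V$.
Equation~\eqref{e:newton} does this work without changing the cokernel.

\begin{proof}
Multiplying \eqref{e:newton} by $z^l$ and applying $\Res$ gives $V=TJ$. If
$S=\{0,\dots,m-1\}$, then $J$ is unitriangular, so $M(m,m)\sim T$.

The functions $\Psi_i/\Psi_m$ are monic polynomials of degree $m-i$. Row
operations on $J$ can replace them by $z^{m-i}$, which changes $J_{i,l}$ to
$h_{l-i+1}(x_1,\dots,x_m)$. With $l=\lambda_a+m-a$ and $i=m+1-b$, this is the
transposed Jacobi-Trudi matrix. Transposition only exchanges the two colors of
the lozenge graph.

The sequence is exact because $T$ is injective. Now set all variables to $0$
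and work over $\Q$. Then $T=0$, so $\coker T$ and $\coker TJ$ both have
dimension $m$. A direct sum decomposition would force $\coker J=0$, hence
$s_\lambda(0)\ne0$, hence $\lambda=\emptyset$. The converse is clear. In the
unweighted case $T_{k,i}=\binom ki2^i$, so the same argument over $\Z/2$ forces
$s_\lambda(1,\dots,1)$ to be odd. If it is odd, then the outer terms have
coprime orders and the sequence splits.
\end{proof}

\subsection{The $q$-enumeration}

In this subsection we set
$$x_i=tq^{2i-1},\qquad y_i=q^{2i-2}.$$
The two ways to match the vertices of a square face then have weights in the
ratio $tq$ or $q/t$. For a diamond this gives, up to a common power of $q$, the
weighting of Elkies, Kuperberg, Larsen, and Propp \cite{EKLP}, in which $q$
records the rank of a tiling and $t$ records half the number of vertical
dominoes. Let
$$\pi_k=(1+tq)(1+tq^3)\cdots(1+tq^{2k-1}).$$

\begin{theorem}\label{th:q}
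For all $m$ and $n$, the matrix $M(m,n)$ has a Smith normal form over
$\Z[t,q,q^{-1}]$. Its diagonal entries other than $1$ are
$\pi_1,\dots,\pi_{\min(m,n)}$. For arbitrary $S$, the nontrivial invariant
factors of $M(m,n,S)$ over $\Q(q)[t,t^{-1}]$ are
$\pi_1,\dots,\pi_{\min(m,|S|)}$.
\end{theorem}

When $m=n$, the product of the entries is the generating function of
\cite{EKLP}. Kamioka \cite{Kamioka} derived that product from biorthogonal
polynomials, and Miller and Stanton \cite{MS} showed that biorthogonality can
produce Smith normal forms. Their work is the closest that we know to this
case. When $m\ne n$, the enumeration is impossible.

\begin{proof}
The $q$-Chu-Vandermonde sum \cite[\S1.5]{GR} can be written
$$\frac{(c/b;Q)_k}{(c;Q)_k}=\sum_{i=0}^k\binom ki_{Q}Q^{\binom i2}
\frac{(b;Q)_i}{(c;Q)_i}\Bigl(-\frac cb\Bigr)^i.$$
With $Q=q^2$, $b=-tq$, and $c=tq/z$, it becomes \eqref{e:newton} with
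$$T_{k,i}=\binom ki_{q^2}q^{i(i-1)}\pi_i.$$
Thus $T$ is an invertible matrix times $\diag(\pi_i)$, and
\begin{equation}\label{e:qform}
M(m,n,S)\sim\diag(\pi_1,\dots,\pi_m)\,J.
\end{equation}
If all teeth are present, then $J$ is an upper triangular $m\times n$ matrix
with ones on the diagonal, and column operations clear its other entries.

For general $S$, every $k\times k$ minor of \eqref{e:qform} is divisible by
$\pi_1\cdots\pi_k$. For a minor in the first $k$ rows the quotient is, up to
sign, a Schur polynomial in $x_1,\dots,x_k$. This is a unit of
$\Q(q)[t,t^{-1}]$.
\end{proof}

\begin{example}
A Smith normal form need not exist if the weights are generic or if teeth are
missing. For generic weights and $m=n=2$, the entries of $T$ generate the
nonprincipal ideal $(x_1+y_1,x_2+y_2)$. For the $q$-enumeration with $t=1$,
$m=3$, and $S=\{0,2,4\}$, the matrix \eqref{e:qform} is equivalent to
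$(\pi_1)\oplus\pi_2N$, where the entries of $N$ generate
$(1+q^2,1+q^5)=(2,1+q)$. Its $2\times2$ minors therefore generate
$\pi_1\pi_2(2,1+q)$, which is not principal in $\Z[q,q^{-1}]$.
\end{example}

\begin{remark}
The factorial weights of \cite{HK} can be included. At $w(i,j)$, replace $x_i$
by $x_i+a_j$ and $y_{i+1}$ by $y_{i+1}-a_j$. In the residues, replace $z^j$ by
$(z+a_1)\cdots(z+a_j)$. The same calculation gives $V=TJ$ with the same $T$, so
the Smith normal form of $M(m,n)$ is unchanged by the parameters $a_j$.
\end{remark}

\subsection{Missing teeth}

From now on all graphs are unweighted. By \eqref{e:qform} and \eqref{e:del},
\begin{equation}\label{e:unw}
M(m,n,S)\sim\Bigl(2^{k+1}\binom lk\Bigr)\sim\bigl(2D(k,l)\bigr),
\qquad 0\le k<m,\quad l\in S.
\end{equation}
These $m\times|S|$ matrices have rank $\rho=\min(m,|S|)$. If
$\theta_0,\dots,\theta_{\rho-1}$ are their invariant factors, then
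$$\coker M(m,n,S)\cong\Z^{m-\rho}\oplus\Z/\theta_0\oplus\dots\oplus\Z/\theta_{\rho-1}.$$
Bhargava's factorials $k!_S$ \cite{Bhargava} are characterized by
$$0!_S\,1!_S\cdots(k-1)!_S=\gcd\{\Delta(U):U\subseteq S,\ |U|=k\}.$$

\begin{theorem}\label{th:teeth}
Every odd prime factor of every $\theta_k$ is less than $n$. Moreover:
\begin{enumerate}
\item[(a)] Up to a power of $2$,
$$\theta_0\cdots\theta_{k-1}=
\gcd\{\Delta(U)/\Delta_m:U\subset\Z,\ |U|=m,\ |U\cap S|\ge k\}.$$
For odd $p$, the $p$-part of the cokernel depends only on $m$ and the $p$-adic
distances between the elements of $S$.
\item[(b)] We have $1\le\ord_2\theta_k-\ord_2k!_S\le1+\log_2m$.
\item[(c)] There are $2$-adically isometric sets $S$ and $S'$ with
$|S|=|S'|=m=33$ whose cokernels have non-isomorphic $2$-parts.
\end{enumerate}
\end{theorem}

By \eqref{e:kup}, both bounds in (b) are attained by a diamond whose order is a
power of $2$.

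\begin{proof}
A maximal minor in the first $\rho$ rows of $\bigl(\binom lk\bigr)$ divides
$\Delta(U)$ for some $U\subseteq S$, which proves the first assertion. The
formula in (a) is Lemma~\ref{l:minors}. To compute its $p$-part we may let $U$
range over subsets of $\Z_p$, by the same lemma. An isometry between finite
subsets of $\Z_p$ extends, digit by digit, to an isometry of $\Z_p$. This
proves the rest of (a).

The series $\zeta=\frac12\log(1+2z)$ lies in $z+z^2\Z_2[[z]]$, and
$$\sum_k2^k\binom lkz^k=e^{2l\zeta}=\sum_k\frac{2^k}{k!}\,l^k\zeta^k.$$
Also $\ord_2(2^k/k!)$ is the binary digit sum $\sigma(k)$. So over $\Z_2$,
row operations turn \eqref{e:unw} into
\begin{equation}\label{e:digits}
\bigl(2^{1+\sigma(k)}l^k\bigr)_{0\le k<m,\ l\in S}.
\end{equation}
A minor of $(l^k)$ with columns $U$ is divisible by $\Delta(U)$, and equals it
if we use the first rows. Hence $(l^k)$ has invariant factors $k!_S$. The matrix
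\eqref{e:digits} is a left multiple of $2(l^k)$. If $N=\lfloor\log_2m\rfloor$,
then $2^{1+N}(l^k)$ is a left multiple of \eqref{e:digits}. Each invariant
factor of a product is divisible by the corresponding one of either factor,
which proves (b).

For (c), let $m=|S|=33$ and $F_l(z)=\prod_{l'\in S\setminus\{l\}}(z-l')$.
Inverting \eqref{e:digits} by Lagrange interpolation gives
\begin{equation}\label{e:top}
\ord_2\theta_{32}=1+\max_{l\in S}\bigl(\ord_2F_l(l)+\kappa(F_l)\bigr),
\qquad\kappa(F)=\max_k\bigl(\sigma(k)-\ord_2[z^k]F\bigr).
\end{equation}
Here $1\le\kappa(F_l)\le5$. Choose a set $B$ of 32 nonnegative integers that
contains $1$ and has $7,7,9,9$ elements in the classes $0,1,2,3$ modulo $4$.
Form $B'$ by adding $4$ to each multiple of $4$ in $B$. For large $N$, let
$$S=2B\cup\{2+2^N\},\qquad S'=2B'\cup\{2+2^N\}.$$
The evident bijection $S\to S'$ is a $2$-adic isometry.

For $S$, the maximum in \eqref{e:top} can only occur at $l=2$ or $l=2+2^N$. In
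both cases $F_l$ is congruent modulo $2^N$ to $F=\prod_{b\in B}(z-2b)$, so
$\kappa(F_l)=\kappa(F)$. The coefficient of $z^{32-j}$ in $F$ is
$\pm2^je_j(B)$, where $e_j$ is the elementary symmetric function. We have
$\sigma(32-j)\le4$ for $j\ge2$, and $e_2(B)$ is even because $\binom{16}2$ is.
Therefore
$$\kappa(F)=\max\bigl(1,\,4-\ord_2e_1(B)\bigr).$$
The same holds for $B'$. Finally $e_1(B)\equiv0\pmod4$ and
$e_1(B')=e_1(B)+28$. Thus $\kappa(F)$ is $2$ for one of the sets and $1$ for
the other.
\end{proof}

\section{Symmetric tilings}
\label{s:sym}

\subsection{Half turns and quarter turns}

If $m\equiv n\pmod2$, then the center of $Z(m,n)$ lies in a face. The quotient
by a half turn is a bipartite plane graph whose finite faces are squares,
except for a central digon. Let $M_\kappa(m,n)$ be its Kasteleyn-Percus matrix.
The quotient of $Z(n,n)$ by a quarter turn has a central loop and is not
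bipartite. Let $A_\rho(n)$ be its Kasteleyn matrix. The matchings of these
quotients are the symmetric tilings.

For integers $0\le u\le v$, define
$$\braket{u,v}=\prod_d p,$$
where $d=p^e$ runs over the odd prime powers such that $u/d$ and $v/d$ have the
same nearest integer, and that integer is odd. Any such $d$ satisfies
$v-u<d<2u$. For instance, $\braket{6,8}=7\cdot3\cdot11$ comes from $d=7,9,11$.

\begin{theorem}\label{th:sym}
Let $\mu=\lceil n/2\rceil$, $r_0=\lceil\mu/2\rceil$, and
$r_1=\lfloor\mu/2\rfloor$. Let $c=2$ if $n$ is odd and $c=4$ if $n$ is even.
Then
\begin{align*}
\coker M_\kappa(n,n)&\cong
\bigoplus_{i=0}^{r_0-1}\Z\big/\bigl(c\,4^i\braket{2i,\,4r_0-2i-2}\bigr)\ \oplus\
\bigoplus_{i=0}^{r_1-1}\Z\big/\bigl(c\,4^i\braket{2i+2,\,4r_1-2i}\bigr),\\
\coker A_\rho(n)&\cong\Z^{r_0-r_1}\ \oplus\
\bigoplus_{i=0}^{r_1-1}
\Bigl(\Z\big/\bigl(c\,4^i\braket{2i+1,\,2\mu-2i-1}\bigr)\Bigr)^{\oplus2}.
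\end{align*}
\end{theorem}

Theorem~\ref{th:sym} refines the enumerations of Yang \cite{Yang} and Ciucu
\cite{Ciucu}. For example,
\begin{align*}
\coker M_\kappa(11,11)&\cong
\Z/2\oplus\Z/8\oplus\Z/1120\oplus\Z/2\oplus\Z/56\oplus\Z/7392,\\
\coker A_\rho(7)&\cong(\Z/2\oplus\Z/40)^{\oplus2},\\
\coker A_\rho(9)&\cong\Z\oplus(\Z/2\oplus\Z/40)^{\oplus2}.
\end{align*}
The diamond of order 7 has 80 quarter-turn symmetric tilings, and the diamond
of order 9 has none.

We first reduce the theorem to the matrices
$$B_{\alpha\beta}(r,s)=\bigl(D(2i+\alpha,2j+\beta)\bigr)_{0\le i<r,\ 0\le j<s},
\qquad\alpha,\beta\in\{0,1\}.$$
The reduction is an integral counterpart of Ciucu's factorization of the number
of matchings \cite{Ciucu}.

\begin{proposition}\label{p:fold}
Let $m\equiv n\pmod2$, $\mu=\lceil m/2\rceil$, and $\nu=\lceil n/2\rceil$.
Define $r_0$, $r_1$, and $c$ as above, and let $s_0=\lceil\nu/2\rceil$ and
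$s_1=\lfloor\nu/2\rfloor$. Then
$$M_\kappa(m,n)\sim cB_{00}(r_0,s_0)\oplus cB_{11}(r_1,s_1).$$
If $m=n$, then as an ordinary matrix
$$A_\rho(n)\sim cB_{01}(r_0,r_1)\oplus cB_{10}(r_1,r_0).$$
\end{proposition}

\begin{proof}
For $\eps=\pm1$, sign the half-turn quotient so that the product of the signs
is $-1$ around each square and $\eps$ around the digon. Call the resulting
matrix $M^\eps$. Then $M^+=M_\kappa(m,n)$.

We claim that $A_\rho(n)$ is a choice of $M^-$. The half-turn quotient is a
double cover of the quarter-turn quotient, and each vertex has one black lift
and one white lift. Pull back the Kasteleyn orientation, and call an edge
positive if it points from black to white. The signed bipartite adjacency
matrix is then $A_\rho(n)$. The orientation rule makes the product around each
square $-1$. The two lifts of any edge have opposite signs, so the product
around the digon is also $-1$.

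Suppose that $m$ is even. The upper half of $Z(m,n)$ is a copy of $Z(\mu,n)$,
and the quotient identifies its teeth $\nu+a$ and $\nu-1-a$ for $0\le a<\nu$.
All edges at teeth are positive. So we obtain the signs of $M^\eps$ by
multiplying the edges at tooth $\nu-1-a$ by $\eps(-1)^a$. Identifying two teeth
adds their columns. By \eqref{e:unw}, $M^\eps\sim2N$, where
$$N_{k,a}=D(k,\nu+a)+\eps(-1)^aD(k,\nu-1-a),\qquad0\le k<\mu,\quad0\le a<\nu.$$

Suppose that $m$ is odd. The upper half is now $Z(\mu,n)$ without its teeth,
and the quotient identifies $b(1,\nu+a)$ with $b(1,\nu-1-a)$. Each half of a
face on the cut has one negative edge. So we obtain the signs of $M^\eps$ by
multiplying the edges at $b(1,\nu-1-a)$ by $-\eps(-1)^a$. Instead of combining
the two rows in this way, we can keep both and adjoin a column whose entries in
them are $1$ and $\eps(-1)^a$. A Schur complement at the second entry restores
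the combined row. The solutions in the proof of Proposition~\ref{p:elim}
satisfy
$$f_{k+1}(1,l)=\Res\frac{z^l(z+1)^k}{(z-1)^{k+1}}=D(k,l),$$
as one sees by expanding at $z=1$. Evaluating them on the new columns gives
$M^\eps\sim N$.

In both cases $M^\eps\sim(c/2)N$. Regard each column of $N$ as an element of
$\Z[z]/(z^\mu)$. Multiplication by the unit $((1-z)/(1+z))^\nu$ is a row
operation. By \eqref{e:del} and \eqref{e:parity}, it changes $N_{k,a}$ to
$$D(k,a)+\eps(-1)^aD(k,-1-a)=\bigl(1+\eps(-1)^{a+k}\bigr)D(k,a).$$
Sorting the rows and columns by parity completes the proof.
\end{proof}

\subsection{Delannoy matrices}

Let $\braket{u,v}_h$ be the part of the product $\braket{u,v}$ that comes from
prime powers $d>v-u+2h$. Thus $\braket{u,v}_0=\braket{u,v}$.

\begin{theorem}\label{th:del}
The invariant factors of $B_{\alpha\beta}(r,s)$ are
$$\theta_i=4^i\braket{u,v}_h,\qquad0\le i<\min(r,s),$$
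where
$$u=2i+\alpha+\beta,\qquad v=2(r+s-1-i)+\alpha+\beta,\qquad
h=|r-s+\alpha-\beta|.$$
\end{theorem}

With Proposition~\ref{p:fold}, this also gives $\coker M_\kappa(m,n)$ for the
impossible enumerations with $m\ne n$. As in Bhargava's work \cite{Bhargava}, we
find the valuation of a determinant by counting coincidences modulo each prime
power. It is easy to bound this count for one prime power at a time. The
difficulty is to attain the bounds for all powers of $p$ at once.

\begin{proof}
\emph{A change of basis.} Use the variable $\xi=2a+1$. By \eqref{e:parity},
$D(k,a)$ is an even or odd function of $\xi$ according to the parity of $k$.
The columns of $B_{\alpha\beta}(r,s)$ are evaluations at
$$Y=\{\xi_0,\dots,\xi_{s-1}\},\qquad\xi_j=4j+2\beta+1.$$
Define $E_i(\xi)$ to be
$$\binom{a+i}{2i}\quad\text{if }\alpha=0,\qquad
2\binom{a+i}{2i+1}+\binom{a+i}{2i}=\frac{\xi}{2i+1}\binom{a+i}{2i}
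\quad\text{if }\alpha=1.$$
Then $4^iE_i$ lies in $\Lambda$ and has the same parity and leading term as
$D(2i+\alpha,a)$. Hence unitriangular row operations turn
$B_{\alpha\beta}(r,s)$ into $\diag(4^i)E$, where $E=(E_i(\xi_j))$ is an integer
matrix.

For a set $U$ of positive odd integers, let
$$W(U)=\prod_{\xi\in U}\xi^\alpha\prod_{\substack{\xi,\xi'\in U\\ \xi<\xi'}}
(\xi'^2-\xi^2),$$
and let $U_k=\{1,3,\dots,2k-1\}$. The matrix $(E_i(2j+1))$ is unitriangular. So
the Vandermonde formula gives, for $|U|=k$,
\begin{equation}\label{e:weyl}
\det\bigl(E_i(\xi)\bigr)_{i<k,\ \xi\in U}=W(U)/W(U_k).
\end{equation}

\emph{The prime 2.} By \eqref{e:weyl}, the leading $k\times k$ minor of $E$ is
a ratio of odd numbers times
$$\prod_{0\le i<j<k}\frac{2(2i+2j+2\beta+1)}{i+j+1}.$$
Since $\prod_{i<j}(i+j+1)=(2j)!/j!$ is $2^j$ times an odd number, the minor is
odd. Every $k\times k$ minor of $\diag(4^i)E$ is divisible by
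$4^{0+1+\dots+(k-1)}$, and the leading one has an odd quotient. Thus
$\ord_2\theta_i=2i$.

\emph{A lower bound at an odd prime $p$.} Below, $d$ runs over
$p,p^2,\dots$. A \emph{box} is a residue class modulo $d$ taken up to sign.
Give each nonzero box a stack of \emph{slots} at heights $0,1,2,\dots$, and
give the zero box slots at heights $\alpha,\alpha+2,\alpha+4,\dots$. The
elements of a set $U$ fill the slots of their boxes from the bottom up. If
$\operatorname{ht}_d(U)$ is the total height of the filled slots, then counting
the linear factors of $W(U)$ that are divisible by $d$ gives
$$\ord_pW(U)=\sum_d\operatorname{ht}_d(U).$$
The sequence $1,3,5,\dots$ fills all slots in order of weakly increasing
height. Hence $\operatorname{ht}_d(U_r)$ is the least total height of any $r$
slots.

Let $\tau=\lfloor s/d\rfloor$. Any $d$ consecutive terms $\xi_j$ form a complete
residue system. So $Y$ fills every slot of height less than $2\tau$ and none of
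height greater than $2\tau+1$. Suppose that it fills $n^+_\alpha$ slots of
height $2\tau+1$ and leaves $n^-_\alpha$ slots of height $2\tau$ empty. Put
$$\gamma_\alpha(d)=\max(s-n_\alpha^+,\ r-n_\alpha^-).$$
We claim that, for $k\le\min(r,s)$,
\begin{equation}\label{e:claim}
\ord_p\delta_k\bigl(B_{\alpha\beta}(r,s)\bigr)=\sum_d(k-\gamma_\alpha(d))_+.
\end{equation}
The sum is finite because $n_\alpha^+=0$ for large $d$.

A set $U$ with $|U|=r$ and $|U\cap Y|\ge k$ is obtained from $Y$ by at most
$s-k$ deletions and $r-k$ insertions. It therefore fills at least
$k-\gamma_\alpha(d)$ slots of height $2\tau+1$, and it leaves at least that many
slots of height $2\tau$ empty. Exchanging such slots shows that
$$\operatorname{ht}_d(U)-\operatorname{ht}_d(U_r)\ge(k-\gamma_\alpha(d))_+.$$
By \eqref{e:weyl} and Lemma~\ref{l:minors}, the left side of \eqref{e:claim} is
at least the right side.

\emph{The upper bound.} We treat both values of $\alpha$ together. Let $F$ be
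the matrix that evaluates $D(0,a),\dots,D(2r-1,a)$ at $\xi\in Y\cup-Y$. Taking
sums and differences of columns gives
$$F\sim B_{0\beta}(r,s)\oplus B_{1\beta}(r,s)\qquad\text{over }\Z_p.$$
The rows of $F$ come from a $\Z_p$-basis of the polynomials of degree less than
$2r$ that map $\Z_p$ to itself. Since $\eta=\xi/4$ is an affine coordinate on
$\Z_p$, we may use the basis $\binom\eta k$ instead. The evaluation points
$\Sigma=\frac14(Y\cup-Y)$ then form two disjoint strings of $s$ consecutive
$p$-adic integers.

Each residue class modulo $d$ contains $2\tau$, $2\tau+1$, or $2\tau+2$ elements
of $\Sigma$. The first value occurs $n_0^-+n_1^-$ times and the last occurs
$n_0^++n_1^+$ times. Indeed, a nonzero box accounts for two residue classes and
is counted once for each $\alpha$. The zero box contains either $\tau$ elements
of $Y$, and is counted only in $n_0^-$, or $\tau+1$ elements, and is counted
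only in $n_1^+$.

There are $(d+1)/2-\alpha$ slots of height $2\tau$, so
$$n^+_\alpha-n^-_\alpha=s-\tau d-(d+1)/2+\alpha.$$
The differences $(s-n_\alpha^+)-(r-n_\alpha^-)$ for $\alpha=0,1$ are thus
consecutive integers, and they cannot have opposite signs. Consequently
$$\max(2s-n_0^+-n_1^+,\ 2r-n_0^--n_1^-)=\gamma_0(d)+\gamma_1(d).$$
Proposition~\ref{p:two}, which we prove in Section~\ref{s:exchange}, now gives
$$\ord_p\delta_k(F)\le\sum_d\bigl(k-\gamma_0(d)-\gamma_1(d)\bigr)_+.$$

Over $\Z_p$, the invariant factors of a direct sum are obtained by merging the
two sorted lists. So if either $k_0$ or $k_1$ is given, we can choose the other
so that the equality below holds:
\begin{align*}
\ord_p\delta_{k_0}(B_{0\beta})+\ord_p\delta_{k_1}(B_{1\beta})
&=\ord_p\delta_{k_0+k_1}(F)\\
&\le\sum_d(k_0-\gamma_0(d))_++\sum_d(k_1-\gamma_1(d))_+.
\end{align*}
Both lower bounds must then be equalities. This proves \eqref{e:claim}, and
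hence
\begin{equation}\label{e:count}
\ord_p\theta_i=\#\{d:\gamma_\alpha(d)\le i\}.
\end{equation}

\emph{Evaluating the count.} For any $\tau\ge0$, divide the $d$ terms of the
infinite progression $\xi_j$ between $4\tau d$ and $4(\tau+1)d$ into four
blocks, according to which of the intervals
$$(0,d-2\alpha],\qquad(d-2\alpha,2d),\qquad(2d,3d-2\alpha],\qquad(3d-2\alpha,4d)$$
contains $\xi_j-4\tau d$. When the terms are inserted in increasing order, the
blocks fill slots of heights $2\tau$, $2\tau+1$, $2\tau$, $2\tau+1$. This is
because reflection about an odd multiple of $d$ preserves both the class
$2\beta+1$ modulo $4$ and each box, so it pairs the two terms in each nonzero
box. The one multiple of $d$ has height $2\tau+\alpha$, in agreement with our
choice of endpoints.

Let $N_0$ and $N_1$ be the numbers of terms of the progression up to
$(4\tau+1)d-2\alpha$ and $(4\tau+3)d-2\alpha$. Let $b_1$ and $b_2$ be the sizes
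of the second and third blocks. Take $\tau=\lfloor s/d\rfloor$. If $s\le N_0$
then $n_\alpha^+=0$, and if $s\ge N_1$ then $n^-_\alpha=0$. In either case
$\gamma_\alpha(d)\ge\min(r,s)>i$. Otherwise
$$n_\alpha^+=\min(s-N_0,b_1),\qquad n_\alpha^-=\min(N_1-s,b_2).$$
Therefore $\gamma_\alpha(d)\le i$ if and only if, for some $\tau\ge0$,
\begin{equation}\label{e:four}
N_0\le i,\qquad r+s-i\le N_1,\qquad s-i\le b_1,\qquad r-i\le b_2.
\end{equation}
(The first two inequalities force $N_0<s<N_1$, and so
$\tau=\lfloor s/d\rfloor$.)

The first two inequalities say that $\xi_i>(4\tau+1)d-2\alpha$ and
$\xi_{r+s-1-i}\le(4\tau+3)d-2\alpha$. As $d$ is odd, they are equivalent to
\begin{equation}\label{e:round}
(4\tau+1)d<2u\le2v<(4\tau+3)d.
\end{equation}
In other words, $u/d$ and $v/d$ both round to $2\tau+1$. The second block
consists of the numbers $(4\tau+2)d-\xi_j$ with $\xi_j<d+2\alpha$. The third
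consists of the numbers $(4\tau+2)d+4j+3-2\beta$ with $j\ge0$ and
$4j+3-2\beta\le d-2\alpha$. So the last two inequalities in \eqref{e:four} say
that
$$4(s-i)-2+2(\beta-\alpha)<d,\qquad4(r-i)-2+2(\alpha-\beta)<d.$$
Together these are equivalent to $d>v-u+2h$. The theorem now follows from
\eqref{e:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sym}]
Apply Theorem~\ref{th:del} to the summands in Proposition~\ref{p:fold}. Both
half-turn summands have $h=0$. The two quarter-turn summands are transposes of
each other, and they have $h=0$ if $\mu$ is odd. If $\mu$ is even, then $h=1$,
$u=2i+1$, and $v-u=4(r_1-i)-2$. The only $d$ that could contribute to
$\braket{u,v}$ but not to $\braket{u,v}_1$ is $d=v-u+1\equiv3\pmod4$. For this
$d$, \eqref{e:round} would force $2u=(4\tau+1)d+1\equiv0\pmod4$, whereas $u$ is
odd. So the subscript can be dropped in every case.
\end{proof}

\section{Appendix: An exchange lemma}
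\label{s:exchange}

All functions in this section are integer valued. We write $|f|$ for the sum of
the values of $f$, and $\chi_A$ for the indicator function of $A$. If $f$ is
defined on $\Z/p^e$ and $d$ divides $p^e$, then $f_d$ is the function on $\Z/d$
obtained by summing over fibers.

A function is \emph{flat} if its values differ by at most $1$. A \emph{run} on
$\Z/d$ is a function $c+\chi_A$, where $c$ is constant and $A$ is an arc,
possibly empty. Runs are flat. If $f$ is a run, then so are $-f$ and every
$f_d$.

Between two flat functions $\phi\le\phi'$ there is a flat function with any
prescribed intermediate sum. For if $\phi\ne\phi'$, we can raise $\phi$ by $1$
at a point where it is minimal and less than $\phi'$. The same holds for runs,
since we can take that point to extend the arc of $\phi$.

Suppose that $f=P-Q$, where $P$ and $Q$ are nonnegative runs with proper arcs
$A$ and $A'$. Then $f$ is a constant plus $\chi_H-\chi_L$, where
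$H=A\setminus A'$ and $L=A'\setminus A$. Note that $\chi_H\le P$ and
$\chi_L\le Q$. If $f$ is not flat, then neither of $A$ and $A'$ contains the
other, so $H$ and $L$ are arcs. They are the sets where $f$ is highest and
lowest, and we denote them by $H(f)$ and $L(f)$.

\begin{lemma}\label{l:exchange}
Let $P$ and $Q$ be nonnegative runs on $\Z/p^e$, let $f=P-Q$, and let
$0\le i\le|P|$ and $0\le j\le|Q|$. Then there is a function
\begin{equation}\label{e:adm}
g=f-I+J,\qquad0\le I\le P,\quad0\le J\le Q,\quad|I|=i,\quad|J|=j,
\end{equation}
such that for every $d$ dividing $p^e$, one of the following holds:
\begin{enumerate}
\item[(1)] $g_d$ is flat;
\item[(2)] $f_d$ is not flat, $I_d\le\chi_{H(f_d)}$, and $J_d\le\chi_{L(f_d)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, on any finite set, a flat function $g$ has the form
\eqref{e:adm} provided that
\begin{equation}\label{e:suff}
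-Q\le g\le P,\qquad|g|=|f|-i+j,\qquad|(f-g)_+|\le i.
\end{equation}
We need a function $I$ with sum $i$ such that $(f-g)_+\le I\le P-g_+$. The
lower bound is at most the upper bound at each point, and its sum is at most
$i$. Since $g$ is flat, it does not change sign. So the sum of the upper bound
is $|P|$ or $|Q|+i-j$, both of which are at least $i$. Thus $I$ exists. Observe
that the last condition in \eqref{e:suff} follows from the middle one if
$g\le f$ or $g\ge f$.

We now use induction on $e$. The case $e=0$ is trivial. Let $d=p^{e-1}$.

\emph{Case 1: $f$ is flat.} Apply the induction hypothesis to $P_d$ and $Q_d$,
obtaining $g'=f_d-I'+J'$. On the fiber over $x\in\Z/d$, the functions
$-Q\le f\le P$ are flat. Choose $g$ on this fiber to be flat with sum $g'(x)$,
and to lie either between $-Q$ and $f$ or between $f$ and $P$. Applying
\eqref{e:suff} on each fiber gives \eqref{e:adm} with $I_d=I'$ and $J_d=J'$.

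It remains to see that $g$ is flat. Either $g'$ is flat, or by (2) its values
lie between the extreme values of $f_d$. In both cases they lie in an interval
$[pc,pc+p]$ with $c\in\Z$. Hence $g$ takes only the values $c$ and $c+1$.

\emph{Case 2: $f$ is not flat, $i\le|H|$, and $j\le|L|$}, where $H=H(f)$ and
$L=L(f)$. Apply the induction hypothesis to the runs $(\chi_H)_d$ and
$(\chi_L)_d$, whose difference is $f_d$ up to a constant. Lift the resulting
functions to $I\le\chi_H$ and $J\le\chi_L$. Then (2) holds for the modulus
$p^e$, and the smaller moduli are covered by induction.

\emph{Case 3: $f$ is not flat, and $i>|H|$ or $j>|L|$.} By symmetry we may
assume that $i>|H|$. The function $\phi=f-\chi_H$ is a run between $-Q$ and $P$.
Choose a run $g$ with sum $|f|-i+j$, either between $-Q$ and $\phi$ or between
$\phi$ and $P$. In the first case $g\le f$, and in the second
$|(f-g)_+|\le|H|<i$. So \eqref{e:suff} holds. Since $g$ is a run, (1) holds for
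every modulus.
\end{proof}

\begin{proposition}\label{p:two}
Let $\Sigma\subset\Z_p$ be the disjoint union of two strings of $s$ consecutive
$p$-adic integers, and let
$$F=\Bigl(\binom\eta a\Bigr)_{0\le a<R,\ \eta\in\Sigma}.$$
For $d=p,p^2,\dots$, write the function that counts the elements of $\Sigma$ in
each class modulo $d$ as a constant plus $\chi_H-\chi_L$, with $H$ and $L$
disjoint. Put $\gamma(d)=\max(2s-|H|,R-|L|)$. Then for $k\le\min(2s,R)$,
$$\ord_p\delta_k(F)\le\sum_d(k-\gamma(d))_+.$$
\end{proposition}

\begin{proof}
By Lemma~\ref{l:minors}, it suffices to find $U\subset\Z_p$ with $|U|=R$ and
$|U\cap\Sigma|\ge k$ such that $\ord_p(\Delta(U)/\Delta_R)$ obeys the bound. If
$k\le s$, we can take $U$ to be a string of consecutive elements, and the
valuation is $0$. So assume that $k>s$.

For a function $f$ on $\Z/d$, let $f^\circ$ be a flat function with the same
sum, and define
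$$\ex(f)=\frac12\sum_x\bigl(f(x)^2-f^\circ(x)^2\bigr).$$
This is unchanged by adding a constant to $f$. For disjoint sets $H$ and $L$,
we have $\ex(\chi_H-\chi_L)=\min(|H|,|L|)$. Counting congruent pairs gives
\begin{equation}\label{e:excess}
\ord_p\bigl(\Delta(U)/\Delta_R\bigr)=\sum_d\ex\bigl((\chi_U)_d\bigr).
\end{equation}

Choose $e$ so that $p^e\ge R+s$ and the elements of $\Sigma$ are distinct
modulo $p^e$. Let $A$ and $A'$ be the images of the two strings in $\Z/p^e$.
Apply Lemma~\ref{l:exchange} with
$$P=\chi_A,\qquad Q=1-\chi_{A'},\qquad i=2s-k,\qquad j=R-k.$$
Here $f=\chi_\Sigma-1$ is flat, so $g$ is flat. As $g+1$ has sum $R\le p^e$, it
is the indicator function of a set of $R$ residues. This set contains at least
$k$ residues of $\Sigma$, because $g+1\ge\chi_\Sigma-I$. Lift it to a set
$U\subset\Z_p$ with $|U\cap\Sigma|\ge k$.

The terms of \eqref{e:excess} with $d>p^e$ vanish, as do those where
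alternative (1) of the lemma holds. Where (2) holds, the sets $H$ and $L$ are
$H(f_d)$ and $L(f_d)$, and the term is
$\min(|H|-i,|L|-j)=k-\gamma(d)$.
\end{proof}

\end{document}
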